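\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbf{R}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\NC{\mathcal{N}}
\def\HC{\mathcal{H}}
\def\FC{\mathcal{F}}
\def\GC{\mathcal{G}}
\def\x{\mathbf{x}}
\def\1{\mathbf{1}}
\def\ds{\mathsf{d}}
\def\ep{\epsilon}
\def\pa{\partial}
\def\Lip{\mathrm{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Mean Field Games and Nonlinear Markov Processes:}
\smallskip
\centerline{\Large\bf the Sharp Order of the Nash Error}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how much one of $N$ agents can gain by leaving a mean field equilibrium, when the agents follow controlled nonlinear Markov processes of L\'evy--Khintchine type. Kolokoltsov, Li and Yang bounded by $C/N$ the gain from a feedback in the agent's own position. For nondegenerate diffusions and stable-type processes of order greater than one, we improve this to $C/N^2$, and to $Ck/N^2$ when the feedback uses the positions of $k$ agents. The empirical measure may enter the drift, the diffusion and the jumps. No monotonicity, uniqueness or small coupling is assumed. If the noise is only smoothing in total variation, the bound is $CkN^{-3/2}$. Without smoothing, it is $C/N$ against all adapted deviations. All three exponents are optimal.
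\end{abstract}

\section{Introduction}

\subsection{Main objectives}

The theory of mean field games, founded by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, supplies each of $N$ agents with a feedback that uses only its own position. The quality of this feedback is measured by the \emph{Nash error}, the largest gain available to one agent who abandons it. Kolokoltsov, Li and Yang \cite[Theorem 9.2]{KLY} obtained an error of order $1/N$ for generators of L\'evy--Khintchine type with a smoothing property, against feedbacks in the deviator's own position. To our knowledge, $1/N$ has remained the best order for these strategies; see Section \ref{secbib}.

Our aim is to find the true order. Let $\ep_N(k)$ be the error against measurable feedbacks in the positions of $k$ agents, the deviator included, so that \cite{KLY} concerns $k=1$. Let $\ep_N^*$ be the error against all adapted controls. Theorem \ref{thmain} gives the following bounds, uniformly in $1\le k\le N$.
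\begin{center}
\begin{tabular}{ll}
arbitrary noise: & $\ep_N^*\le C/N$,\\
smoothing in total variation, as in \cite{KLY}: & $\ep_N(k)\le Ck/N^{3/2}$,\\
smoothing in the Hellinger distance: & $\ep_N(k)\le Ck/N^{2}$.
\end{tabular}
\end{center}
The last line applies to elliptic McKean--Vlasov diffusions, to nondegenerate nonlinear L\'evy processes and to stable-like processes. Theorem \ref{thsharp} shows that no exponent can be improved. In particular, smoothing in total variation does not suffice for the order $N^{-2}$.

Our hypotheses differ from those of \cite{KLY}. We allow discontinuous deviations and random initial positions, and impose no moment condition on the initial law. On the other hand, we take the dynamics in SDE form, let the measure enter through a Hilbert-valued moment, ask for more derivatives of the data, and use a power rate of smoothing. We express the stability of the optimal control by a quadratic growth condition (see Remark \ref{remgrowth}). A Lipschitz equilibrium feedback is enough if the measure enters only the drift and the payoffs. If it also enters the noise, we need a smooth feedback, and we do not know whether this can be avoided. We start from any given equilibrium and do not revisit the existence part of \cite{KLY}.

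\subsection{The setting and the strategy of the proof}

Let $H$ be a separable real Hilbert space and let $\phi:\R^d\to H$ satisfy $|\phi|\le1$. The coefficients depend on a law $\mu$ through $z=(\phi,\mu)=\int\phi\,d\mu$. This covers functions of finitely many moments and of integrals $\int\langle\psi(x),\phi(y)\rangle\mu(dy)$, such as convolutions with a Gaussian kernel. The positions solve
\begin{equation}\label{sde}
\begin{split}
dX^i_t={}&h(t,X^i_t,z^N_t,u^i_t)\,dt+\sigma(t,X^i_t,z^N_t)\,dW^i_t\\
&+\int_E c(t,X^i_{t-},z^N_{t-},y)\,\hat\NC^i(dt,dy),\qquad z^N_t=\frac1N\sum_{i=1}^N\phi(X^i_t).
\end{split}
\end{equation}
The $W^i$ are Wiener processes and the $\NC^i$ are Poisson measures with a $\sigma$-finite intensity $dt\,\nu(dy)$, all independent. The mark space is $E=E_0\sqcup E_1$ with $\nu(E_1)<\infty$, and $\hat\NC^i=\NC^i-\1_{E_0}\,dt\,\nu(dy)$. Thus one agent has the generator $h\cdot\nabla+L[t,z]$, where
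\[
L[t,z]f=\tfrac12\mathrm{tr}(\sigma\sigma^TD^2f)+\int_E\big(f(x+c)-f(x)-\1_{E_0}\,c\cdot\nabla f(x)\big)\nu(dy).
\]
Agent $i$ chooses controls in a metric space $(\U,\ds)$ to maximize
\[
\E\Big[\int_0^TJ(t,X^i_t,z^N_t,u^i_t)\,dt+V^T(X^i_T,z^N_T)\Big].
\]

Given a Borel feedback $\gamma(t,x)$ and a flow of laws $\mu_t$, put $z_t=(\phi,\mu_t)$ and
\begin{gather*}
b(t,x,z)=h(t,x,z,\gamma(t,x)),\qquad j(t,x,z)=J(t,x,z,\gamma(t,x)),\\
A^a_t=b(t,\cdot,z_t+a)\cdot\nabla+L[t,z_t+a],\qquad j^a_t=j(t,\cdot,z_t+a),\qquad |a|\le2.
\end{gather*}
Let $P_a^{s,t}$, $s\le t$, be the propagator generated by $A^a_t$, and write $P=P_0$. Set
\[
V(t,\cdot)=P^{t,T}V^T(\cdot,z_T)+\int_t^TP^{t,s}j^0_s\,ds,\qquad \HC(t,x,z,p,u)=h\cdot p+J.
\]
The pair $(\gamma,\mu_\cdot)$ is a \emph{mean field equilibrium} if $\mu_t=\mu_0P^{0,t}$ and $\gamma(t,x)$ maximizes $\HC(t,x,z_t,\nabla V(t,x),\cdot)$. We fix one such pair.

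A \emph{deviation} of agent 1 is a weak solution of \eqref{sde} in which $u^i_t=\gamma(t,X^i_t)$ for $i\ne1$, while $u=u^1$ is any progressively measurable control. As usual, the increments of the noises after time $t$ are jointly independent of the underlying $\sigma$-field $\FC_t$. For $1\in K\subset\{1,\dots,N\}$, the deviation is \emph{$K$-local} if $u_t=\tilde\gamma(t,X^K_t)$ for a Borel function $\tilde\gamma$, where $X^K=(X^i)_{i\in K}$. Its \emph{gain} is the payoff of agent 1 minus the payoff that agent receives when everybody uses $\gamma$. Then $\ep_N^*$ is the supremum of all gains, and $\ep_N(k)$ is the supremum over $K$-local deviations with $|K|=k$. Our assumptions are invariant under relabelling, so it suffices to consider agent 1.

The fluctuation $z^N_t-z_t$ has size $N^{-1/2}$, but a deviator profits only from the part of it that he can predict. This part should have size $\sqrt k/N$, and the profit should be its square. We make this precise in four steps.

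T1) We verify a smoothing estimate for $P_a^{s,t}$ in the starting point and in the parameter $a$.

T2) We approximate the fluctuation, up to $O(\sqrt k/N)$, by a process that is independent of the noises of the observed agents.

T3) We show that the current positions of these agents say little about that process. Girsanov's theorem is not available, since changing the diffusion, or the drift of a stable process, makes the path laws singular. We compare time marginals instead, freezing the fluctuation on a geometric grid of times.

T4) We add to $V$ a random corrector and compare payoffs by It\^o's formula. Every error term then carries the size of the deviation as a factor.

\subsection{Plan of the paper}

Section \ref{secass} lists the assumptions and some standard consequences. Sections \ref{secex}, \ref{secfl} and \ref{secsens} carry out T1), T2) and T3). Section \ref{secmain} contains the main theorem and carries out T4). Section \ref{secsharp} gives the lower bounds.

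\subsection{Main notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $C^n$ consists of functions with bounded continuous derivatives of orders $0,\dots,n$, and $C_{\Lip}$ of bounded Lipschitz functions. A function of $(t,x,z)$ is \emph{smooth} if it and each of its derivatives in $(x,z)$ is continuous and bounded on $[0,T]\times\R^d\times\{|z|\le3\}$. Constants $C$ do not depend on $N$, $K$ or the deviation. Bounds for $H$-valued functions are obtained by pairing with unit vectors $e\in H$.

For probability measures $P,Q$ with densities $p,q$ relative to a common measure, put
\[
d_1(P,Q)=\int|p-q|,\qquad d_2(P,Q)=\Big(\int(\sqrt p-\sqrt q)^2\Big)^{1/2}.
\]
These are metrics, and $d_2^2\le d_1\le2d_2$. For $m=1,2$, the function $d_m^m$ is jointly convex, weakly lower semicontinuous, and subadditive over product measures.

\section{Assumptions and backward equations}\label{secass}

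\noindent{\bf (A1)} The functions $\phi,\sigma,V^T$ are smooth. The function $c$ is measurable, and for each $y$ it is infinitely differentiable in $(x,z)$ and continuous with its derivatives. There is $\ell\in\bigcap_{2\le p<\infty}L^p(\nu)$ such that $|c|\le\ell(y)$ on $E_0$, and each derivative of $c$ in $(x,z)$ of positive order is bounded by a multiple of $\ell(y)$ on $E$.

\smallskip\noindent{\bf (A2)} The metric $\ds$ is bounded, and $h,J$ are bounded Borel functions, twice continuously differentiable in $z$. The functions $h$, $\pa_z^ih$, $\pa_z^iJ$, $i=1,2$, are bounded and uniformly Lipschitz in $u$.

\smallskip\noindent{\bf (A3)} One of the following holds.
\begin{itemize}
\item[(a)] The functions $b$ and $j$ are smooth.
\item[(b)] The functions $\sigma,c$ do not depend on $z$. The functions $b,j$ and their first two derivatives in $z$ are continuous and uniformly Lipschitz in $x$. The propagator $U^{s,t}$ of $L$ maps $C_{\Lip}$ to $C^2$ with norm at most $C(t-s)^{-\beta}$, for some $\beta<1$.
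\end{itemize}

\noindent{\bf (A4)} For some $\lambda>0$ and all $t,x,u$, with $p=\nabla V(t,x)$,
\[
\HC(t,x,z_t,p,u)\le\HC(t,x,z_t,p,\gamma(t,x))-\lambda\,\ds(u,\gamma(t,x))^2.
\]

\noindent{\bf (A5)} The initial positions are independent, and
\[
\Big|\frac1N\sum_{i=1}^N\E f(X^i_0)-(f,\mu_0)\Big|\le\frac{C}{N}\|f\|_{C^2},\qquad f\in C^2.
\]

Condition (A5) covers both the deterministic initial data of \cite{KLY} and independent samples from $\mu_0$.

\begin{remark}\label{remgrowth}
In the standard case $h=u\in\U\subset\R^d$, (A4) follows from the hypothesis of \cite{KLY} that the maximizer $\hat u(p)$ is unique and Lipschitz for bounded $p$. Let $l\ge1$ be its Lipschitz constant on a large ball, and let $H_*(p)=\max_u(u\cdot p+J(u))$. Since $\nabla H_*=\hat u$,
\[
u\cdot(p+q)+J(u)\le H_*(p+q)\le H_*(p)+\hat u(p)\cdot q+l|q|^2/2.
\]
Taking $q=(u-\hat u(p))/l$ gives (A4) with $\lambda=1/(2l)$.
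\end{remark}

\begin{definition}
For $m\in\{1,2\}$, property $(\mathrm S_m)$ holds if, for some $\beta<1$,
\begin{equation}\label{Sm}
d_m\big(P^{s,t}_a(x,\cdot),P^{s,t}_{a'}(x',\cdot)\big)\le C(t-s)^{-\beta}\big(|x-x'|+(t-s)^{1/2}|a-a'|\big)
\end{equation}
for all $0\le s<t\le T$, $x,x'\in\R^d$ and $|a|,|a'|\le2$.
\end{definition}

Increasing $\beta$ weakens these conditions, so we use a single $\beta\in[1/2,1)$ throughout. Put $n=5$ in case (A3)(a) and $n=2$ in case (A3)(b). Define the $H$-valued functions
\[
\dot A_tf=\pa_aA^a_tf|_{a=0},\qquad R_t=\dot A_tV(t,\cdot)+\pa_zj(t,\cdot,z_t).
\]

\begin{lemma}\label{lemback}
(i) For $f\in C^n$,
\begin{align*}
\|(A^a_t-A^{a'}_t)f\|_{\Lip}&\le C\|f\|_{C^n}|a-a'|,\\
\|(A^a_t-A^0_t)f-\langle\dot A_tf,a\rangle\|_{\Lip}&\le C\|f\|_{C^n}|a|^2.
\end{align*}
The function $A^0_t\phi$ is bounded and Lipschitz.

(ii) The operators $P^{s,t}$ are uniformly bounded on $C_{\Lip}$ and on $C^n$, the function $V(t,\cdot)$ is bounded in $C^n$, and
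\[
\|P^{s,t}\langle R_t,e\rangle\|_{C^n}\le C(t-s)^{-\beta}|e|.
\]
The backward Kolmogorov equations hold in time-integrated form for $P^{s,t}f$ with $f\in C^n$, for $V$, and for $\int_s^TP^{s,t}\langle R_t,a_t\rangle dt$ with $a_\cdot$ bounded and measurable.
\end{lemma}

\begin{proof}
In case (a), write the jump integrand on $E_0$ as $\int_0^1(1-\tau)D^2f(x+\tau c)(c,c)\,d\tau$. This shows that $A^a_tf(x)$ has three bounded derivatives in $(x,a)$, which gives (i). The derivatives of the stochastic flow have bounded moments of all orders (see \cite{Ku}), so $P^{s,t}$ preserves every $C^l$. This gives (ii).

In case (b), $A^a_t-A^{a'}_t$ is a first order operator, and (i) is immediate. The bound on $C_{\Lip}$ follows from Lipschitz dependence on the starting point. For the rest of (ii), solve
\[
g_s=U^{s,t}f+\int_s^tU^{s,r}\big(b(r,\cdot,z_r)\cdot\nabla g_r\big)dr
\]
by iteration, using $\|b\cdot\nabla g\|_{\Lip}\le C\|g\|_{C^2}$ and $\beta<1$. We obtain both $\|g_s\|_{C^2}\le C\|f\|_{C^2}$ and $\|g_s\|_{C^2}\le C(t-s)^{-\beta}\|f\|_{\Lip}$. The same iteration applies with a source bounded in $C_{\Lip}$. The solutions satisfy the backward equation, and It\^o's formula identifies them with the stated functions. Finally, $j^0_t$ and $R_t$ are bounded in $C_{\Lip}$.
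\end{proof}

By the \emph{closed-loop equation with input $\zeta$} we mean the equation for one agent in \eqref{sde}, with drift $b$ and with an adapted process $\zeta_t$ in place of $z^N_t$. Suppose $X,X'$ solve it from the same point at time $s$, with the same noise and with inputs $\zeta,\zeta'$, and that $X$ has an additional drift $w_t$. The Burkholder--Kunita inequality and Gronwall's lemma give, for $p\ge2$,
\begin{equation}\label{stab}
\|X_t-X'_t\|_p\le C\Big(\int_s^t\|\zeta_r-\zeta'_r\|_p^p\,dr\Big)^{1/p}+C\int_s^t\|w_r\|_p\,dr.
\end{equation}

\section{Basic examples}\label{secex}

We consider two kinds of nondegeneracy.

\smallskip\noindent{\bf (N1)} The matrix $\sigma\sigma^T$ is uniformly positive. In this case put $\alpha=2$.

\smallskip\noindent{\bf (N2)} The set $E_0$ contains a ball $\{y\in\R^d:|y|<y_0\}$ on which
\[
\nu\ge\nu_0:=\lambda_0|y|^{-d-\alpha}dy,\qquad c=B(t,x,z)y,
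\]
where $\lambda_0>0$, $\alpha\in(1,2)$, and $B$ is a smooth matrix with bounded inverse.

\begin{prop}\label{propS}
Assume (A1), and let $b$ be bounded, Lipschitz in $x$, and continuously differentiable in $z$ with bounded derivative.

(i) If $\sigma,c$ do not depend on $z$ and $\|\nabla U^{s,t}f\|_\infty\le C(t-s)^{-\beta}\|f\|_\infty$, then $(\mathrm S_1)$ holds.

(ii) If $\sigma,c$ do not depend on $z$ and (N1) or (N2) holds, then $(\mathrm S_2)$ holds, and $U^{s,t}$ has the property required in (A3)(b).

(iii) If $b$ is smooth, (N1) or (N2) holds, and $(I+\nabla_xc)^{-1}$ exists and is bounded, then $(\mathrm S_2)$ holds.
\end{prop}

The gradient bound in (i) is hypothesis (v) of \cite[Theorem 9.2]{KLY} with a power rate.

\begin{proof}
In (i) and (ii) we may mollify $b$ in $x$, because the constants will involve only $b$, $\nabla_xb$ and $\pa_zb$, and $d_m$ is lower semicontinuous. For the same reason we may discard the marks $y\in E_1$ for which $\sup_t|c(t,0,0,y)|$ exceeds a large level. Test functions $f$ are smooth, and $r=t-s$.

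\emph{Step 1: proof of (i).} Duhamel's formula relative to $U$ and the singular Gronwall lemma give $\|\nabla P_a^{s,t}f\|_\infty\le Cr^{-\beta}\|f\|_\infty$. Moreover, for $|e|=1$,
\begin{equation}\label{duh}
\pa_aP^{s,t}_af\cdot e=\int_s^tP_a^{s,\tau}\big[(\pa_zb\;e)\cdot\nabla P_a^{\tau,t}f\big]d\tau,
\end{equation}
which is at most $Cr^{1-\beta}\|f\|_\infty$ in modulus. This proves $(\mathrm S_1)$.

\emph{Step 2: reduction of $(\mathrm S_2)$ to derivative bounds.} Suppose that a curve of laws satisfies
\[
\Big|\frac d{d\eta}(f,Q_\eta)\Big|\le M(f^2,Q_\eta)^{1/2},\qquad 0\le\eta\le1.
\]
We claim that $d_2(Q_0,Q_1)\le M/2$. For $\sup f<1$, put $f_\eta=f/(1-(1-\eta)f)$. Then $\pa_\eta f_\eta=-f_\eta^2$, so $\frac d{d\eta}(f_\eta,Q_\eta)\le M^2/4$. Hence $(f,Q_1)-(f/(1-f),Q_0)\le M^2/4$. The supremum of the left side over $f$ is $d_2^2(Q_0,Q_1)$, by pointwise maximization and approximation. It therefore suffices to prove
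\begin{equation}\label{fisher}
|\nabla P_a^{s,t}f|+r^{-1/2}|\pa_aP_a^{s,t}f|\le Cr^{-\beta}(P_a^{s,t}f^2)^{1/2}.
\end{equation}

\emph{Step 3: integration by parts.} We use Bismut's calculus \cite{Bi,BGJ}, in the form given in \cite[Section 2]{SZ}. Under (N1), let $D$ be differentiation along $W\mapsto W+\eta\int g\,d\tau$, for an adapted $g$, and put $M=\int g\cdot dW$. Under (N2), split off from $\NC$ a Poisson measure $\NC_0$ with intensity $d\tau\,\nu_0(dy)$. Let $D$ be differentiation along the displacement $(\tau,y)\mapsto(\tau,y+\eta g(\tau,y))$ of its atoms, for a predictable $g$ vanishing near $|y|=y_0$. Put
\[
M=-\iint|y|^{d+\alpha}\,\mathrm{div}_y\big(|y|^{-d-\alpha}g\big)\,(\NC_0-d\tau\,\nu_0)(d\tau,dy).
\]
Suppose that $\sup|g|$ in the first case, or $\sup|y|^{-2}(|g|/|y|+|\nabla_yg|)$ in the second, has all moments. Then $D$ obeys the chain rule, solutions of SDEs with smooth coefficients may be differentiated term by term, and $\E D\Phi=\E(\Phi M)$ on the domain of $D$.

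Let $X$ be the process generated by $A^a$ and started at $(s,x)$. Let $\Psi_\tau=\nabla_xX_\tau$; its supremum has bounded moments of all orders. Put $\theta=r^{1/\alpha}$. For each basis vector $e_i$ of $\R^d$, define $D_i$ and $M_i$ by the following choice of $g$, and define an increasing process $\Sigma$:
\begin{align*}
&\text{(N1):}&g&=r^{-1}\sigma^T(\sigma\sigma^T)^{-1}\Psi_\tau e_i,&\Sigma_\tau&=(\tau-s)/r,\\
&\text{(N2):}&g&=\chi(y/\theta)B^{-1}(I+\nabla_xc)\Psi_{\tau-}e_i,&\Sigma_\tau&=\int_s^\tau\!\!\int\chi(y/\theta)\,d\NC_0.
\end{align*}
Here $\chi\ge0$ is smooth, equals $|y|^4$ near $0$, and vanishes for $|y|\ge y_0T^{-1/\alpha}/2$. In both cases $D_iX$ solves the linearized equation with source $\Psi_\tau e_i\,d\Sigma_\tau$. The product rule gives
\[
D_iX_\tau=\Sigma_\tau\Psi_\tau e_i.
\]
For every $q<\infty$ we have
\begin{equation}\label{mom}
\|\Sigma_t\|_q+\|\Sigma_t^{-1}\|_q\le C,\qquad\|M_i\|_q+\|D_i\Sigma_t\|_q\le C/\theta.
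\end{equation}
This is clear under (N1). Under (N2), scaling shows that the law of $\Sigma_t$ does not depend on $r$. It has all moments, and $-\log\E e^{-\eta\Sigma_t}\ge\eta^{\alpha/4}/C$ for $\eta\ge1$, which gives the negative moments. The integrands of $M_i$ and $D_i\Sigma_t$ are bounded by $C\theta^{-1}|y/\theta|^3\1_{|y|\le C\theta}|\Psi_{\tau-}|$, and
\[
r\int_{|y|\le C\theta}|y/\theta|^{3q}\,\nu_0(dy)\le C\qquad(q\ge1).
\]
The moment inequalities for Poisson integrals now give \eqref{mom}.

For a random vector $G$ in the domain of the $D_i$,
\[
\E[\nabla f(X_t)\cdot\Psi_tG]=\sum_i\E\Big[f(X_t)\Big(\frac{G_iM_i}{\Sigma_t}-D_i\frac{G_i}{\Sigma_t}\Big)\Big].
\]
By \eqref{mom} and H\"older's inequality, for any $p>2$,
\begin{equation}\label{ibp}
|\E[\nabla f(X_t)\cdot\Psi_tG]|\le C_p\Big(\theta^{-1}\|G\|_p+\sum_i\|D_iG\|_p\Big)(P_a^{s,t}f^2)^{1/2}.
\end{equation}

\emph{Step 4: proof of (ii) and (iii).} Fix $\beta\in(1/\alpha,1)$. A constant $G$ in \eqref{ibp} gives the bound on $\nabla P_a^{s,t}f$ in \eqref{fisher}. In case (ii), insert this bound into \eqref{duh} and apply Jensen's inequality to get the bound on $\pa_aP_a^{s,t}f$.

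In case (iii), put $F=\pa_aX\cdot e$ with $|e|=1$. This process solves a linear equation with zero initial value, so $\|F_t\|_q\le Cr^{1/q}$ for $q\ge2$. The matrix $\Psi^{-1}$ solves a linear equation with jump coefficient $(I+\nabla_xc)^{-1}-I=O(\ell)$, and has bounded moments. The processes $D_i\Psi$ and $D_iF$ solve linear equations whose sources are bounded by polynomials in $\Psi,F,D_iX$, integrated against $d\tau$, the noise (with a factor $\ell$ for the jumps), or $d\Sigma$. They too have bounded moments. Thus \eqref{ibp} with $G=\Psi_t^{-1}F_t$ yields
\[
|\pa_aP_a^{s,t}f|\le C_q(r^{1/q-1/\alpha}+1)(P_a^{s,t}f^2)^{1/2}\qquad\text{for every }q>2.
\]
Choosing $q$ close to $2$ proves \eqref{fisher}.

It remains to treat $U$ in (ii). Take $b=0$ and differentiate $\nabla U^{s,t}f=\E[\nabla f(X_t)\Psi_t]$ once more. Apply \eqref{ibp} to the partial derivatives of $f$, with entries of $\Psi_t$ as components of $G$. This gives $\|U^{s,t}f\|_{C^2}\le C\theta^{-1}\|f\|_{C^1}$. By approximation, $U^{s,t}$ maps $C_{\Lip}$ into functions with a Lipschitz gradient, and maps the latter into $C^2$. Splitting $[s,t]$ in half completes the proof.
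\end{proof}

\begin{example}
Part (iii) covers uniformly elliptic McKean--Vlasov diffusions with smooth $\sigma(t,x,z)$. It also covers nonlinear L\'evy noises, that is $\sigma=\sigma(t,z)$ and $c=c(t,z,y)$, under (A1) and (N1) or (N2). In both cases $\nabla_xc=0$.
\end{example}

\begin{example}
Part (ii) covers additive rotation-invariant stable noise of order $\alpha\in(1,2)$, and multiplicative noise $B(t,x)\,d\Lambda_t$ with $\Lambda$ truncated or exponentially tempered stable. Part (iii) allows $B(t,x,z)$ when the jumps of $\Lambda$ are bounded by a number smaller than $1/\|\nabla_xB\|_\infty$.
\end{example}

\begin{example}
Part (ii) also covers stable-like kernels
\[
a(t,x,y/|y|)\,|y|^{-d-\alpha(t,x,y/|y|)}\1_{|y|<y_0}\,dy,
\]
with $a,\alpha$ smooth, $\inf a>0$ and $1<\alpha_0\le\alpha\le\alpha_1<2$. Subtract a small multiple of $|y|^{-d-\alpha_0}\1_{|y|<y_0}dy$, which provides (N2). On each ray, represent the remainder as the image of Lebesgue measure $d\tau$ under the inverse $\varrho(\tau)$ of its tail function. Then $\varrho\le C\min(1,\tau^{-1/\alpha_1})$ and $|\nabla_x^l\varrho|\le C\varrho(1+|\log\varrho|)^l$, so (A1) holds.
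\end{example}

\section{Fluctuations of the $N$-particle system}\label{secfl}

Fix a deviation and a set $K\ni1$ with $|K|=k$. The deviation need not be $K$-local until Section \ref{secmain}. Put
\[
\xi_t=z^N_t-z_t,\quad\ds_t=\ds(u_t,\gamma(t,X^1_t)),\quad\delta_t=\|\ds_t\|_2,\quad\delta^2=\int_0^T\delta_t^2\,dt.
\]
Every $X^i$ solves the closed-loop equation with input $z^N$, and $X^1$ has an additional drift $w_t$ with $|w_t|\le C\ds_t$.

We construct three further systems with the same noises and initial positions.
\begin{itemize}
\item The system $X^{\circ i}$ in which nobody deviates. Its fluctuation is $\xi^\circ$.
\item The independent solutions $Y^i$ of the closed-loop equation with input $z_t$.
\item The solutions $\bar X^i$, $i\notin K$, of the closed-loop equations with common input
\[
z_t+\bar\xi_t=\frac1N\sum_{i\notin K}\phi(\bar X^i_t)+\frac1N\sum_{i\in K}\E\phi(Y^i_t).
\]
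\end{itemize}
Let $\omega$ denote the initial positions and the entire noises of the agents outside $K$. The process $\bar\xi$ is a function of $\omega$. Put $\GC_t=\FC_t\vee\sigma(\omega)$. For $i\in K$, the noises $W^i,\NC^i$ remain Wiener and Poisson relative to $(\GC_t)$. Indeed, their increments after $t$ are independent of $\FC_t$ and the other agents' increments taken together.

\begin{prop}\label{propfl}
For $2\le p<\infty$ and $s,t\in[0,T]$,
\begin{gather}
\|\xi_t\|_p+\|\bar\xi_t\|_p\le CN^{-1/2},\label{f1}\\
\|\xi_t-\bar\xi_t\|_p\le C\sqrt k/N,\label{f2}\\
\|X^1_t-X^{\circ1}_t\|_2+N\|\xi_t-\xi^\circ_t\|_2\le C\delta,\label{f3}\\
|\E\bar\xi_t|\le C/N,\label{f4}\\
\|\xi_t-\xi_s\|_p\le CN^{-1/2}|t-s|^{1/p}.\label{f5}
\end{gather}
The bounds \eqref{f1} and \eqref{f2} also hold for $\xi^\circ$.
\end{prop}

\begin{proof}
By independence, for a bounded $H$-valued function $g$ and a set of indices $I$,
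\begin{equation}\label{lln}
\Big\|\frac1N\sum_{i\in I}\big(g(Y^i_t)-\E g(Y^i_t)\big)\Big\|_p\le C\|g\|_\infty\frac{\sqrt{|I|}}N.
\end{equation}
By (A5) and Lemma \ref{lemback},
\begin{equation}\label{bias}
\Big|\frac1N\sum_{i=1}^N\E\phi(Y^i_t)-z_t\Big|\le\frac CN.
\end{equation}
Agent 1 contributes at most $1/N$ to $z^N$. Hence
\[
\|\xi_t\|_p\le C\max_{i\ne1}\|X^i_t-Y^i_t\|_p+CN^{-1/2},
\]
and the analogous inequality holds for $\bar\xi$. Now \eqref{stab} and Gronwall's lemma give \eqref{f1}, together with
\begin{equation}\label{coup}
\|X^i_t-Y^i_t\|_p\le CN^{-1/2}\ \ (i\ne1),\qquad\|\bar X^i_t-Y^i_t\|_p\le CN^{-1/2}\ \ (i\notin K).
\end{equation}

Next, at each time,
\[
N(\xi-\bar\xi)=\sum_{i\notin K}\big(\phi(X^i)-\phi(\bar X^i)\big)+\sum_{i\in K}\big(\phi(X^i)-\phi(Y^i)\big)+\sum_{i\in K}\big(\phi(Y^i)-\E\phi(Y^i)\big).
\]
By \eqref{coup} and \eqref{lln}, the last two sums have $L^p$ norm at most $2+CkN^{-1/2}+C\sqrt k\le C\sqrt k$. Apply \eqref{stab} to the first sum and use Gronwall's lemma to obtain \eqref{f2}.

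Put $e_t=\|\xi_t-\xi^\circ_t\|_2$. By \eqref{stab},
\[
\|X^i_t-X^{\circ i}_t\|_2\le C\Big(\int_0^te_r^2\,dr\Big)^{1/2}+C\delta\,\1_{i=1}.
\]
Averaging over $i$ gives $e_t\le C(\int_0^te_r^2dr)^{1/2}+C\delta/N$, and \eqref{f3} follows.

For \eqref{f4}, fix a unit vector $e$ and put $g_s=P^{s,t}\langle\phi,e\rangle$. It\^o's formula, \eqref{bias}, \eqref{f1} and Lemma \ref{lemback} give
\[
\langle\E\bar\xi_t,e\rangle=\int_0^t\E\Big\langle\frac1N\sum_{i\notin K}\dot A_sg_s(\bar X^i_s),\bar\xi_s\Big\rangle ds+O(1/N).
\]
The function $\dot A_sg_s$ is bounded and Lipschitz. By \eqref{coup} and \eqref{lln}, the normalized sum is within $CN^{-1/2}$ in $L^2$ of a bounded deterministic vector. Thus $|\E\bar\xi_t|\le C\int_0^t|\E\bar\xi_s|ds+C/N$, which proves \eqref{f4}.

Finally, $\xi$ is the sum of $\xi_0$, a martingale, and the time integral of
\[
\frac1N\sum_iA_r^{\xi_r}\phi(X^i_r)+\frac1N\,w_r\cdot\nabla\phi(X^1_r)-(A^0_r\phi,\mu_r).
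\]
Mollification at scale $N^{-1/2}$ shows that (A5) holds for Lipschitz $f$ with right side $CN^{-1/2}\|f\|_{\Lip}$. Apply this to $P^{0,r}A^0_r\phi$. Together with \eqref{f1}, \eqref{lln} and \eqref{coup}, it shows that the displayed drift is $O(N^{-1/2})$ in $L^p$. The martingale has predictable quadratic variation of rate at most $C/N$. The compensator of the sum of the $p$th powers of its jumps has rate at most $CN^{1-p}$. The Burkholder--Kunita inequality in Hilbert space (see \cite{MR}) bounds the $p$th moment of its increment by
\[
C(|t-s|/N)^{p/2}+C|t-s|N^{1-p}\le C|t-s|N^{-p/2}.
\]
This proves \eqref{f5}. The system $X^\circ$ is itself a deviation, which gives the last assertion.
\end{proof}

\section{Sensitivity of the observed agents to the rest of the population}\label{secsens}

Let $\rho^\omega_t$ be the conditional law of $X^K_t$ given $\omega$, and let $\pi_t$ be the law of $Y^K_t$. For $m\in\{1,2\}$, put
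\[
\mathcal E_t=k^{1/m}N^{-1/2}t^{1/2-\beta}+\int_0^t(t-r)^{-\beta}\delta_r^{3/4}\,dr.
\]
Since $m(\beta-1/2)<1$, Young's convolution inequality and H\"older's inequality give
\begin{equation}\label{intE}
\int_0^T\mathcal E_t^m\,dt\le C\big(kN^{-m/2}+\delta^{3m/4}\big).
\end{equation}

\begin{prop}\label{propchain}
Assume $(\mathrm S_m)$. Let $\Xi\ge1$ be a function of $\omega$ with $\|\Xi\|_q\le C_q$ for all $q<\infty$. Then, for $0<t\le T$,
\[
\E\big[\Xi\,d_m^m(\rho^\omega_t,\pi_t)\big]\le C\mathcal E_t^m.
\]
\end{prop}

\begin{proof}
For laws depending on $\omega$, put $\mathbf d(\rho,\rho')=(\E[\Xi\,d_m^m(\rho,\rho')])^{1/m}$. This satisfies the triangle inequality. Write $\|Z\|_\Xi=(\E[\Xi|Z|^2])^{1/2}$. Choose $p>2$ with $1/2+1/p>\beta$. H\"older's inequality, \eqref{f5} and the boundedness of $\ds_r$ give
\begin{equation}\label{weighted}
\|\xi_r-\xi_s\|_\Xi\le CN^{-1/2}|r-s|^{1/p},\qquad\|w_r\|_\Xi\le C\|\ds_r\|_{8/3}\le C\delta_r^{3/4}.
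\end{equation}
Since $\Xi$ is $\GC_0$-measurable, the noises in $K$ remain Wiener and Poisson under the probability with density $\Xi/\E\Xi$. For these agents, \eqref{stab} with exponent $2$ therefore holds in the norm $\|\cdot\|_\Xi$.

For $l\ge0$, put $r_l=2^{-l}t$, $s_l=t-r_l$, $a_l=\xi_{s_l}$, and
\[
\rho_l=\E\Big[\bigotimes_{i\in K}P_{a_l}^{s_l,t}(X^i_{s_l},\cdot)\,\Big|\,\omega\Big].
\]
Thus $\rho_l$ is obtained by following the true system up to $s_l$ and then freezing the fluctuation.

The vector $X^K_0$ is independent of $\omega$, so $\pi_t$ is given by the formula for $\rho_0$ with $a_0$ replaced by $0$. Convexity, subadditivity, \eqref{Sm} and \eqref{f1} give
\begin{equation}\label{first}
\mathbf d(\pi_t,\rho_0)\le Ck^{1/m}t^{1/2-\beta}N^{-1/2}.
\end{equation}

To compare $\rho_l$ with $\rho_{l+1}$, let $\hat X^i$, $i\in K$, solve the closed-loop equation with input $z_r+a_l$, starting from $X^i_{s_l}$ at time $s_l$ and using the noise of agent $i$. Given $\GC_{s_l}$, these processes are independent and Markov with propagator $P_{a_l}$. The Chapman--Kolmogorov equation gives
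\[
\rho_l=\E\Big[\bigotimes_{i\in K}P_{a_l}^{s_{l+1},t}(\hat X^i_{s_{l+1}},\cdot)\,\Big|\,\omega\Big].
\]
Using convexity, subadditivity and \eqref{Sm} again,
\[
\mathbf d(\rho_l,\rho_{l+1})\le Cr_l^{-\beta}\Big(\sum_{i\in K}\big(\|X^i_{s_{l+1}}-\hat X^i_{s_{l+1}}\|_\Xi+r_l^{1/2}\|a_{l+1}-a_l\|_\Xi\big)^m\Big)^{1/m}.
\]
By \eqref{stab} and \eqref{weighted}, the expression raised to the power $m$ is at most
\[
CN^{-1/2}r_l^{1/2+1/p}+C\,\1_{i=1}\int_{s_l}^{s_{l+1}}\delta_r^{3/4}\,dr.
\]
As $t-r\le r_l$ on $[s_l,s_{l+1}]$, we conclude that
\[
\mathbf d(\rho_l,\rho_{l+1})\le Ck^{1/m}N^{-1/2}r_l^{1/2+1/p-\beta}+C\int_{s_l}^{s_{l+1}}(t-r)^{-\beta}\delta_r^{3/4}\,dr.
\]
The exponent of $r_l$ is positive. Summing and adding \eqref{first} gives $\mathbf d(\pi_t,\rho_l)\le C\mathcal E_t$ for every $l$.

Almost surely $X^K_{s_l}\to X^K_t$. Moreover, $P_a^{s_l,t}(x,\cdot)$ approaches the Dirac mass at $x$ in the bounded Lipschitz metric, uniformly in $(x,a)$, by (A1) and the boundedness of $b$. Hence $\rho_l\to\rho^\omega_t$ weakly, almost surely. Lower semicontinuity and Fatou's lemma finish the proof.
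\end{proof}

We shall use this estimate to replace a function of $\omega$ by its mean.

\begin{prop}\label{propdec}
Assume $(\mathrm S_m)$. Let $\Theta\ge N^{-1/2}$ be a function of $\omega$ with $\|\Theta\|_q\le C_qN^{-1/2}$ for all $q<\infty$. Let $g$ be measurable, with $|g(\x,\omega)|\le f(\x)\Theta(\omega)$ for a bounded $f$, and put $\bar g(\x)=\E g(\x,\omega)$. Then
\[
\big|\E[g(X^K_t,\omega)-\bar g(X^K_t)]\big|\le CN^{-1/2}\,\|f(X^K_t)\|_2\;\mathcal E_t^{m/2}.
\]
\end{prop}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$. The expectation on the left is $\E\,(g(\cdot,\omega),\rho_t^\omega-\rho_t^{\omega'})$. Factor the difference of densities as $(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$ to get
\[
|(g(\cdot,\omega),\rho_t^\omega-\rho_t^{\omega'})|\le\Theta(\omega)\,d_2(\rho_t^\omega,\rho_t^{\omega'})\,\big(2(f^2,\rho_t^\omega+\rho_t^{\omega'})\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the mean of the right side is at most
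\[
2\|f(X^K_t)\|_2\,\big(\E[\Theta(\omega)^2d_2^2(\rho_t^\omega,\rho_t^{\omega'})]\big)^{1/2}.
\]
Insert $\pi_t$ by the triangle inequality. Since $\E\Theta^2\le C/N\le C\Theta^2$, the last expectation is at most $C\E[\Theta^2d_2^2(\rho^\omega_t,\pi_t)]$. Now use $d_2^2\le d_m^m$ and Proposition \ref{propchain} with $\Xi=N\Theta^2$.
\end{proof}

\section{The mean field equilibrium as an $\ep$-equilibrium}\label{secmain}

\begin{theorem}\label{thmain}
Let $(\gamma,\mu_\cdot)$ be a mean field equilibrium and assume (A1)--(A5). There is a constant $C$ such that, for all $1\le k\le N$:
\begin{itemize}
\item[(i)] $\ep_N^*\le C/N$;
\item[(ii)] if $(\mathrm S_1)$ holds, then $\ep_N(k)\le CkN^{-3/2}$;
\item[(iii)] if $(\mathrm S_2)$ holds, then $\ep_N(k)\le CkN^{-2}$.
\end{itemize}
In particular, in cases (ii) and (iii) of Proposition \ref{propS}, the profile $\gamma$ is a $C/N^2$-equilibrium among all measurable feedbacks in an agent's own position.
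\end{theorem}

\begin{proof}
For (i) take $K=\{1\}$. For (ii) and (iii), let $K$ be the set observed by the deviator.

\emph{Step 1: a corrector.} Put $R_*=\pa_zV^T(\cdot,z_T)$ and
\begin{gather*}
v(t,\cdot)=P^{t,T}\langle R_*,\bar\xi_T\rangle+\int_t^TP^{t,s}\langle R_s,\bar\xi_s\rangle\,ds,\\
\Theta_t=N^{-1/2}+|\bar\xi_t|+|\bar\xi_T|+\int_t^T(s-t)^{-\beta}|\bar\xi_s|\,ds.
\end{gather*}
These are functions of $\omega$, and $\Theta_t\le C$. By Lemma \ref{lemback}, \eqref{f1} and \eqref{f4},
\begin{equation}\label{vb}
\|v(t,\cdot)\|_{C^n}\le C\Theta_t,\qquad\|\Theta_t\|_q\le C_qN^{-1/2},\qquad|\E\nabla v(t,x)|\le C/N.
\end{equation}
The function $\tilde V=V+v$ satisfies, for almost every $t$,
\[
\pa_t\tilde V+A^0_t\tilde V+j^0_t=-\langle R_t,\bar\xi_t\rangle.
\]
It is $\GC_0$-measurable, so we can apply It\^o's formula to $\tilde V(t,X^1_t)$ in the filtration $(\GC_t)$. The payoff of agent 1 equals
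\begin{equation}\label{payoff}
\E\tilde V(0,X^1_0)+\E\int_0^T\big[\Delta_t+Q_t(X^1_t,\xi_t)\big]dt+\E Q_*(X^1_T,\xi_T),
\end{equation}
where
\begin{align*}
\Delta_t&=\HC(t,X^1_t,z^N_t,\nabla\tilde V(t,X^1_t),u_t)-\HC(t,X^1_t,z^N_t,\nabla\tilde V(t,X^1_t),\gamma(t,X^1_t)),\\
Q_t(\cdot,a)&=(A^a_t-A^0_t)V+j^a_t-j^0_t-\langle R_t,\bar\xi_t\rangle+(A^a_t-A^0_t)v,\\
Q_*(\cdot,a)&=V^T(\cdot,z_T+a)-V^T(\cdot,z_T)-\langle R_*,\bar\xi_T\rangle.
\end{align*}
The same formula holds for the system $X^\circ$, with the same first term and with $\Delta_t=0$.

\emph{Step 2: the terms $Q$.} By Lemma \ref{lemback} and \eqref{vb}, $Q_t$ is Lipschitz in $a$ with a deterministic constant, and
\[
\|Q_t(\cdot,a)\|_{\Lip}\le C\big(|a|^2+|a-\bar\xi_t|+|a|\Theta_t\big).
\]
At $a=\xi^\circ_t$, the right side has $L^2$ norm at most $C\sqrt k/N$, by \eqref{f1} and \eqref{f2}. Change $\xi$ to $\xi^\circ$ first, and then $X^1$ to $X^{\circ1}$. By \eqref{f3},
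\[
\E|Q_t(X^1_t,\xi_t)-Q_t(X^{\circ1}_t,\xi^\circ_t)|\le C\frac\delta N+C\frac{\sqrt k}N\,\delta.
\]
The same argument applies to $Q_*$. Subtracting the two versions of \eqref{payoff},
\begin{equation}\label{gain1}
\text{gain}\le\int_0^T\E\Delta_t\,dt+C\delta\sqrt k/N.
\end{equation}

\emph{Step 3: the Hamiltonian term.} By (A2), the first and second derivatives in $(z,p)$ of
\[
\HC(t,x,z,p,u)-\HC(t,x,z,p,\gamma(t,x))
\]
are bounded by $C\ds(u,\gamma(t,x))$ for bounded $p$. Denote its differential at $(z_t,\nabla V(t,x))$ by $\mathcal D_{t,x,u}$. Taylor's formula and (A4) give
\[
\Delta_t\le-\lambda\ds_t^2+\mathcal D_{t,X^1_t,u_t}\big(\bar\xi_t,\nabla v(t,X^1_t)\big)+C\ds_t\big(|\xi_t-\bar\xi_t|+|\xi_t|^2+\Theta_t^2\big).
\]
The last term has expectation at most $C\delta_t\sqrt k/N$. Writing $I_t$ for the expectation of the middle term, we obtain from \eqref{gain1}
\begin{equation}\label{gain2}
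\text{gain}\le-\lambda\delta^2+C\delta\sqrt k/N+\int_0^TI_t\,dt.
\end{equation}
For any deviation, $|I_t|\le C\E[\ds_t\Theta_t]\le C\delta_tN^{-1/2}$. With $k=1$, the gain is therefore at most $-\lambda\delta^2+C\delta N^{-1/2}\le C/N$. This proves (i).

\emph{Step 4: local deviations.} Let $u_t=\tilde\gamma(t,X^K_t)$ and assume $(\mathrm S_m)$. Then $I_t=\E g(X^K_t,\omega)$, where
\[
g(\x,\omega)=\mathcal D_{t,x_1,\tilde\gamma(t,\x)}\big(\bar\xi_t,\nabla v(t,x_1)\big).
\]
Put $f(\x)=\ds(\tilde\gamma(t,\x),\gamma(t,x_1))$, so that $\|f(X^K_t)\|_2=\delta_t$. We have $|g|\le Cf\Theta_t$. Since $\mathcal D$ is linear, \eqref{f4} and \eqref{vb} give $|\bar g|\le Cf/N$. Proposition \ref{propdec} now yields
\[
|I_t|\le C\delta_t\big(N^{-1}+N^{-1/2}\mathcal E_t^{m/2}\big).
\]
By the Cauchy--Schwarz inequality, \eqref{intE} and \eqref{gain2},
\[
\text{gain}\le-\lambda\delta^2+C\delta\sqrt k\,N^{-1/2-m/4}+CN^{-1/2}\delta^{1+3m/8}.
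\]
Young's inequality bounds the right side by $CkN^{-1-m/2}+CN^{-8/(8-3m)}$. The last exponent is $8/5$ for $m=1$ and $4$ for $m=2$. In both cases the second term is dominated by the first, which proves (ii) and (iii).
\end{proof}

\begin{remark}
The proof applies with the same constants to the game started at any time $s<T$ from positions satisfying (A5) with $\mu_s$ in place of $\mu_0$. In this sense the equilibrium is perfect.
\end{remark}

\section{Optimality of the rates}\label{secsharp}

\begin{theorem}\label{thsharp}
Let $\alpha\in(1,2)$. For each of the following statements there is a game with $\alpha$-stable noise, satisfying (A1)--(A5) unless otherwise stated, for which the statement holds with some $c_0>0$, for all large $N$ and all $1\le k\le N$.
\begin{itemize}
\item[(a)] $(\mathrm S_2)$ holds and $\ep_N(k)=c_0k/N^2$.
\item[(b)] $(\mathrm S_1)$ holds and $\ep_N(k)\ge c_0\min(kN^{-1-\alpha/2},N^{-1})$.
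\item[(c)] The noise is degenerate and $\ep_N(1)\ge c_0/N$.
\item[(d)] $(\mathrm S_2)$ holds, and a control depending only on the agent's own past path gains $c_0/N$.
\item[(e)] $(\mathrm S_2)$ holds, (A4) holds only with $\lambda=0$, and $\ep_N(1)\ge c_0/N$.
\end{itemize}
\end{theorem}

Thus parts (iii) and (i) of Theorem \ref{thmain} are sharp by (a) and (c). Letting $\alpha\downarrow1$ in (b) shows that the exponent $3/2$ in part (ii) cannot be increased. By (d) and (e), neither the absence of memory nor the growth condition can be dropped.

\begin{proof}
All agents start at the origin. The first coordinate $x_0$ of each position follows a stable process $\Lambda^i$ with $\E e^{\mathrm i\eta\Lambda_t}=e^{-t|\eta|^\alpha}$. Take
\[
H=\R,\quad\phi(x)=\sin x_0,\quad\U=[-1,1],\quad J=uz-u^2/2,\quad V^T=0,
\]
with $h$ independent of $u$. Then $\gamma=0$, $z_t=0$, $V=0$ is an equilibrium, (A4) holds with $\lambda=1/2$, and
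\begin{equation}\label{exgain}
\text{gain}=\frac12\int_0^T\E\big[(z^N_t)^2-(u_t-z^N_t)^2\big]dt,\qquad z^N_t=\frac1N\sum_i\sin\Lambda^i_t.
\end{equation}
Put $q(t)=\E\sin^2\Lambda_t=(1-e^{-2^\alpha t})/2$. For $s\le t$ we have $\E[z^N_t\mid\FC_s]=e^{-(t-s)}z^N_s$.

(a) Take $d=1$ and $h=0$. Proposition \ref{propS} gives $(\mathrm S_2)$. By \eqref{exgain}, the best $K$-local control is $\E[z^N_t\mid X^K_t]=N^{-1}\sum_{i\in K}\sin\Lambda^i_t$. Its gain is $\frac k{2N^2}\int_0^Tq(t)\,dt$. This example also works with Brownian noise.

(b) Add coordinates $x'\in\R^2$, driven by an independent rotation-invariant stable process with densities $p_\tau$. At the times of a unit-rate Poisson clock, reset $x'$ to $(z^N,0)$. The mark of the clock belongs to $E_1$, and (A1) holds. Under $P_a^{s,s+r}$, the coordinate $x'$ is independent of $x_0$ and has density
\[
e^{-r}p_r(\cdot-x')+\int_0^re^{-\tau}p_\tau(\cdot-(a,0))\,d\tau.
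\]
Since $\|\nabla p_\tau\|_{L^1}=C\tau^{-1/\alpha}$, and likewise for the density of $\Lambda_\tau$, property $(\mathrm S_1)$ holds with $\beta=1/\alpha$.

Put $\varepsilon=N^{-1/2}$ and
\[
f(x')=\mathrm{sgn}(x'_1)\1_{|x'|\le\varepsilon},\qquad g_\tau(z)=\int f(y)\,p_\tau(y-(z,0))\,dy.
\]
The density $p_\tau$ is a mixture of centred Gaussians, so it is strictly decreasing in the radius. By reflection, $zg_\tau(z)>0$ for $z\ne0$. By scaling, $g_\tau(z)$ is a fixed continuous function of $(\tau/\varepsilon^\alpha,z/\varepsilon)$. Conditioning on the time $\tau$ since the last reset gives
\[
\E[z^N_tf(X'^{\,i}_t)]=\int_0^te^{-2\tau}\,\E[z^N_{t-\tau}\,g_\tau(z^N_{t-\tau})]\,d\tau;
\]
paths without a reset contribute zero. Let $t\ge T/2$ and $\varepsilon^\alpha\le\tau\le2\varepsilon^\alpha$. For large $N$, the variable $z^N_{t-\tau}/\varepsilon$ has variance bounded below and a bounded fourth moment. Its modulus therefore lies in a fixed compact subset of $(0,\infty)$ with probability bounded below. Consequently, for some $c_1>0$,
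\[
\E[z^N_tf(X'^{\,i}_t)]\ge c_1\varepsilon^{1+\alpha}.
\]
Given the paths of all the $\Lambda^i$, the $X'^{\,i}_t$ are independent. Each lies in $\{|x'|\le\varepsilon\}$ with conditional probability at most
\[
C\varepsilon^2+\int_0^t\min(1,C\varepsilon^2\tau^{-2/\alpha})\,d\tau\le C\varepsilon^\alpha.
\]
For $k\le\varepsilon^{-\alpha}$, the sum $F_t=\sum_{i\le k}f(X'^{\,i}_t)$ thus satisfies $\E F_t^2\le Ck\varepsilon^\alpha$. Use the control $\eta\varepsilon F_t\1_{t\ge T/2}$, projected onto $[-1,1]$. The projection can only increase \eqref{exgain}, so the gain is at least
\[
\frac T2(c_1\eta-C\eta^2)\,k\varepsilon^{2+\alpha}.
\]
Fix a small $\eta>0$. Larger $k$ are covered because $\ep_N(k)$ is nondecreasing in $k$.

(c) Add a noiseless coordinate with drift $z^N$, equal to $Z_t=\int_0^tz^N_s\,ds$. Then
\[
\E Z_t^2=\frac2N\int_0^t\!\!\int_0^se^{-(s-r)}q(r)\,dr\,ds,
\]
which increases in $t$. With $\eta=1/(2T)$, the control $u_t=\eta Z_t$ gains
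\[
\frac\eta2\E Z_T^2-\frac{\eta^2}2\int_0^T\E Z_t^2\,dt\ge\frac\eta4\E Z_T^2\ge\frac{c_0}N.
\]

(d) Take $d=2$, rotation-invariant stable noise, and $h=(0,z)$. Proposition \ref{propS} gives $(\mathrm S_2)$. The noise is the limit, as $\eta\downarrow0$, of the sums of its jumps larger than $\eta$, and these jumps are visible in the agent's own path. The agent can therefore recover $\int_0^tz^N_s\,ds$ and its left derivative $z^N_{t-}$. The control $u_t=z^N_{t-}$ gains $\frac1{2N}\int_0^Tq(t)\,dt$.

(e) In the game of (a), replace $J$ by $uz$. Then $\gamma=0$ is still an equilibrium, and $u_t=\mathrm{sgn}\sin\Lambda^1_t$ gains $N^{-1}\int_0^T\E|\sin\Lambda_t|\,dt$.
\end{proof}

\section{Bibliographical notes}\label{secbib}

The $\ep$-Nash property goes back to \cite{HMC}. Carmona and Delarue \cite{CD} proved it for nonlinear diffusions with a dimension-dependent rate, and \cite{BCD} treats controlled jumps. After \cite{KLY}, the order $1/N$ was obtained for controlled diffusions in \cite{KTY} and for finite state spaces in \cite{BHK}. Huang and Yang \cite{HY} proved it for linear-quadratic games against deviations with full information. Theorem \ref{thmain}(i) is a nonlinear counterpart of their result. The convergence of exact $N$-player equilibria, studied through the master equation in \cite{CDLL}, is a different question, and we do not use that equation.

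Weak errors of order $1/N$, such as \eqref{f4}, are known from \cite{Ko,CST}. The couplings in Section \ref{secfl} follow Sznitman \cite{Sz}, and removing the observed agents is the cavity method of statistical physics. Conditional means of the interaction given $k$ particles also govern the sharp entropy bounds of Lacker \cite{La}, which Arnese and Lacker \cite{AL} extended to nonlinear drift interactions and to the convergence problem for games. These two papers concern the laws of systems with additive Brownian noise, rather than the gain from a deviation.

The comparison in Proposition \ref{propchain} is related to the freezing of coefficients in \cite{DF} and to the bi-coupling method of Ren and Wang \cite{RW}, which inserts an intermediate process between two diffusions. Proposition \ref{propS} uses standard tools. Cl\'ement \cite{Cl} has estimated Hellinger distances for L\'evy-driven equations, and the dual formula for $d_2$ can be found in \cite{LMS}.

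\end{document}
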